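\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\C}{{\mathbf{C}}}
\newcommand{\F}{{\mathbf{F}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\Zhat}{{\widehat{\Z}}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Ebar}{{\overline{E}}}
\newcommand{\Ocal}{{\mathcal{O}}}
\newcommand{\p}{{\mathfrak{p}}}
\newcommand{\q}{{\mathfrak{q}}}

\begin{document}

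\title{Unordered point groups of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$, and list the point
groups of its reductions in arbitrary order, without recording the primes
they come from. We prove that this list determines the zeta function of $K$
and the minimal polynomial of $j(E)$. For all non-CM curves over $\Q$, and
for almost all curves over any $K$, it determines $K$ and $E$ up to
isomorphism. The proof rests on a rigidity theorem for arbitrary varieties:
point counts that agree up to a permutation of the primes agree at all but
finitely many rational primes separately. In particular, Faltings' isogeny
theorem over $\Q$ holds for unordered point counts.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

\noindent
Since the work of Hasse in the 1930s, an elliptic curve $E$ over a number
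field~$K$ has been studied through the finite point groups $\Ebar(k_\p)$ at
its primes $\p$ of good reduction. How much these groups remember of $E/K$
depends on how they are put together.

If every group is tagged with its prime, they remember a great deal. By
Faltings' theorem \cite{Faltings}, the function $\p\mapsto\#\Ebar(k_\p)$
determines $E$ up to isogeny, and Hall and Perucca \cite{HP} showed that the
prime divisors of these orders already suffice. For abelian varieties the
orders determine the isogeny class by an argument of Zywina
\cite[Theorem~8.1]{Hui}. For arbitrary varieties over $\Q$, Serre
\cite[Theorem~1.3]{SerreNXp} proved that the numbers of $\F_p$-points for $p$
in a set of density~1 determine the numbers of points over all finite fields
of large characteristic. Smit \cite{Smit} recovers the base field of an
abelian variety as well, from the twists of its $L$-series. In all these
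results the local data come with the norms of their primes attached.

If the groups are multiplied together, they remember next to nothing.
Angelakis and Stevenhagen \cite{AS} asked to what extent the adelic point
group $\prod_\p E(K_\p)$ characterizes $E/K$, and found that for almost all
$E$ it only depends on the degree of~$K$. They show that the product of the
local torsion groups is almost always $\prod_{m\ge1}\Z/m\Z$. At good primes
$\p\nmid\ell$, the group $\Ebar(k_\p)$ has the same $\ell$-part as the torsion
of $E(K_\p)$, so their proof also yields
\begin{equation}
\label{eq:universal}
\prod_\p \Ebar(k_\p)\cong\prod_{m=1}^\infty\Z/m\Z
\end{equation}
for almost all $E$ over every $K$.

In passing to the isomorphism type of this product, one forgets both the
primes that label the factors and the factors themselves. We show that the
labels are superfluous.

\begin{theorem}
\label{thm:curves}
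Let $E/K$ and $E'/K'$ be elliptic curves over number fields, and suppose that
the groups $\Ebar(k_\p)$ are a rearrangement of the groups $\Ebar{}'(k_{\p'})$.
Then $K$ and $K'$ have the same zeta function, and $j(E)$ and $j(E')$ have the
same minimal polynomial over $\Q$.

If $E$ has no CM and its $[K:\Q]$ conjugates are pairwise non-isogenous over
$\Qbar$, then there is an isomorphism $K\to K'$ under which $E$ becomes
$K'$-isomorphic to $E'$.
\end{theorem}

\noindent
We use the word `rearrangement' in a generous sense. Call a set of primes of a
number field \emph{sparse} if it has $O(\sqrt x/\log x)$ elements of norm at
most $x$. The primes of degree greater than 1 form such a set. Let $(a_\p)$
and $(b_\q)$ be families of integers, or of isomorphism types of groups,
indexed by all but finitely many primes of number fields $K$ and $L$. A
\emph{rearrangement} between them is a bijection $\beta\colon P\to Q$ between
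the complements of two sparse sets of primes that satisfies
$a_\p=b_{\beta(\p)}$ for all $\p\in P$. Nothing else is required of $\beta$.
It need not preserve residue characteristics.

Let us say that $E/K$ is \emph{asymmetric} if it satisfies the hypothesis in
the second part of Theorem~\ref{thm:curves}. Every non-CM curve over $\Q$ is
asymmetric. Over any $K$, almost all curves are asymmetric, and almost all are
determined by the \emph{orders} of their point groups alone
(Theorem~\ref{thm:almostall}).

The main ingredient in Theorem \ref{thm:curves} has nothing to do with
elliptic curves. By a \emph{variety} $X/K$ we mean a geometrically irreducible
quasi-projective variety of positive dimension. We choose a model over the
ring of integers $\Ocal_K$, and write $N_X(\p)$ for its number of points over
$k_\p$ and $X_t$ for its base change along a ring homomorphism
$t\colon\Ocal_K\to\F_q$. The choice of the model only affects finitely many
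characteristics.

\begin{theorem}
\label{thm:varieties}
For varieties $X/K$ and $Y/L$ over number fields, the following are
equivalent.
\begin{enumerate}
\item[(a)] The numbers $N_X(\p)$ are a rearrangement of the numbers $N_Y(\q)$.
\item[(b)] For all finite fields $\F_q$ of sufficiently large characteristic,
the multisets
$$
\{\#X_t(\F_q)\}_{t\colon\Ocal_K\to\F_q}
\qquad\text{and}\qquad
\{\#Y_u(\F_q)\}_{u\colon\Ocal_L\to\F_q}
$$
are equal.
\end{enumerate}
\end{theorem}

\noindent
Thus, if varieties over $\Q$ satisfy $N_X(p)=N_Y(\beta(p))$ for some
permutation $\beta$ of the primes, then $N_X(p)=N_Y(p)$ holds for all large
$p$. For abelian varieties we obtain an unordered form of the isogeny theorem.

\begin{theorem}
\label{thm:abelian}
Let $A/K$ and $B/L$ be non-zero abelian varieties over number fields, and
suppose that the numbers $N_A(\p)$ are a rearrangement of the numbers
$N_B(\q)$. Then we have $\dim A=\dim B$ and $\zeta_K=\zeta_L$, and the Weil
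restrictions $\Res_{K/\Q}A$ and $\Res_{L/\Q}B$ are isogenous over $\Q$.
\end{theorem}

\noindent
All these results are unconditional: we use neither a Riemann hypothesis for
number fields nor the analytic continuation of Hasse--Weil $L$-functions.

The difficulty is that a point count only locates its prime $p$ in an interval
of length about $\sqrt p$, and that little is known about coincidences between
point counts at different primes. For a single elliptic curve, this is
Kowalski's problem of `elliptic twins' \cite{Kowalski}. Densities do not help
either. Over $K\ne\Q$ almost all elliptic curves have the same Galois image
\cite{Zywina}, so their point counts have the same distribution modulo every
integer.

\medskip\noindent
We therefore work with the \emph{error term} in the Chebotarev density
theorem, and prove Theorem~\ref{thm:varieties} in three steps.
Section~\ref{S:counts} shows that a rearrangement moves primes of size $x$ by
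$O(\sqrt x)$. As a result, the smoothly weighted number of such primes with
point count in a residue class of density $\delta$ is the same for $X$ and $Y$
up to $O(\delta\sqrt x)$, apart from the sparse exceptions. This is exactly
the scale of the zeros of Artin $L$-functions on the critical line. In
Section~\ref{S:recurrence} we deduce from such a bound that the difference,
divided by $\sqrt x$, is almost periodic in $\log x$. A discrepancy between
$X$ and $Y$ at one small prime then reappears at arbitrarily large $x$, with a
strength that does not depend on $\delta$. Letting $\delta$ tend to 0 gives a
contradiction in Section~\ref{S:rigidity}. The idea of moving information from
small to large $x$ by almost periodicity goes back to Littlewood
\cite{Littlewood}, and was developed by Kaczorowski \cite{Kaczorowski} for
prime number races.

Section \ref{S:curves} derives Theorem \ref{thm:curves} by applying the
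rigidity theorem over all division fields of $E$. In
Section~\ref{S:exceptions} we show that asymmetry cannot be omitted, and that
it is not enough to assume that $E$ has no CM and that $j(E)$ generates $K$.

\section{Structure of the point counts}
\label{S:counts}

\noindent
Let $X/K$ be a variety of dimension $d$, and write $|\p|$ for the norm of
$\p$. We need to know the size of $N_X(\p)$ and its residues modulo the powers
of a fixed prime. The size is given by the Lang--Weil estimate
$N_X(\p)=|\p|^d+O(|\p|^{d-1/2})$ from \cite{LW}, which we write as
\begin{equation}
\label{eq:LW}
N_X(\p)^{1/d}=|\p|+O(|\p|^{1/2}).
\end{equation}
The implied constant does not depend on $\p$.

\begin{lemma}
\label{lemma:displacement}
Let $\beta\colon P\to Q$ be a rearrangement between the point counts of $X/K$
and $Y/L$. Then $X$ and $Y$ have the same dimension, and there is a constant
$C$ such that for all $\p\in P$ the norms $p=|\p|$ and $q=|\beta(\p)|$ satisfy
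\begin{equation}
\label{eq:displacement}
|p-q|\le C\min(p,q)^{1/2}.
\end{equation}
The map $\beta$ remains a rearrangement if we delete all pairs
$(\p,\beta(\p))$ in which one of the primes has degree greater than $1$ or
belongs to a given finite set.
\end{lemma}
\begin{proof}
By the prime ideal theorem, $P$ has $(1+o(1))x/\log x$ elements of norm at
most $x$. By \eqref{eq:LW}, the number of $\p\in P$ with $N_X(\p)\le z$ is
then $z^{1/d+o(1)}$. This number is also $z^{1/\dim Y+o(1)}$, so the
dimensions agree. Applying \eqref{eq:LW} to both varieties, we find
$p+O(\sqrt p)=q+O(\sqrt q)$, which gives \eqref{eq:displacement}. In
particular $p/q$ and $q/p$ are bounded, so $\beta$ and $\beta^{-1}$ map sparse
sets to sparse sets. This proves the last statement.
\end{proof}

\noindent
To describe the residues, we fix a prime $\ell$ and put $G=\Gal(\Qbar/\Q)$.
An embedding $\tau\colon K\to\Qbar$ gives a conjugate variety $\tau X$ over
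$\Qbar$, and the stabilizer $G_\tau\subset G$ of $\tau$ acts continuously on
its $\ell$-adic cohomology. For $\sigma\in G_\tau$ we set
$$
N_X(\tau,\sigma)=\sum_i(-1)^i\Tr\bigl(\sigma^{-1}\mid
H^i_c(\tau X,\Q_\ell)\bigr)\in\Z_\ell .
$$
For an elliptic curve $E$, this is the determinant of $1-\sigma$ on the Tate
module of $\tau E$. To every $\sigma\in G$ we now attach the multiset
$$
\nu_X(\sigma)=\{N_X(\tau,\sigma):\ \sigma\tau=\tau\}
$$
of at most $[K:\Q]$ elements of $\Z_\ell$. It only depends on the conjugacy
class of $\sigma$.

There is a finite set $S$ of rational primes outside of which $K$ and the
cohomology of $X$ are unramified, and outside of which the Grothendieck trace
formula computes the point counts of $X$ from this cohomology; see
\cite[Chapters 4 and 9]{SerreNXp}. For $p\notin S$, reduction modulo a prime
of $\Qbar$ over $p$ identifies the embeddings fixed by $\Frob_p^f$ with the
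homomorphisms $\Ocal_K\to\F_{p^f}$, and the trace formula reads
\begin{equation}
\label{eq:trace}
\nu_X(\Frob_p^f)=\{\#X_t(\F_{p^f})\}_{t\colon\Ocal_K\to\F_{p^f}}
\qquad(f\ge1).
\end{equation}
In particular, $\nu_X(\Frob_p)$ lists the numbers $N_X(\p)$ for the primes
$\p\mid p$ of degree~1.

For $U\subset\Z_\ell$, let $\nu_X(\sigma;U)$ be the number of entries of
$\nu_X(\sigma)$ in $U$. Integration against the Haar probability measure on
$G$ gives a finite Borel measure
$$
\mu_X(U)=\int_G\nu_X(\sigma;U)\,d\sigma
$$
on $\Z_\ell$. If $U=a+\ell^k\Z_\ell$ is a \emph{residue class}, then
$\nu_X(\,\cdot\,;U)$ is a locally constant class function on $G$ that is
unramified outside $S$, and the Chebotarev density theorem gives
\begin{equation}
\label{eq:cheb}
\sum_{\substack{\deg\p=1,\ |\p|\le x\\ N_X(\p)\in U}}\log|\p|
=(\mu_X(U)+o(1))\,x\qquad(x\to\infty).
\end{equation}

\begin{lemma}
\label{lemma:atoms}
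For all but finitely many $a\in\Z_\ell$, we have
$\lim_{k\to\infty}\mu_X(a+\ell^k\Z_\ell)=0$.
\end{lemma}
\begin{proof}
The limit is $\mu_X(\{a\})$, so it suffices to show that for each $\tau$, only
finitely many fibres of $N_X(\tau,\,\cdot\,)$ have positive measure. This
function factors through the image $\Gamma$ of $G_\tau$ in
$\GL(H^*_c(\tau X,\Q_\ell))$, which is a compact $\ell$-adic Lie group. The
exponential map identifies some open subgroup $\Gamma_0\subset\Gamma$, with
its Haar measure, with a lattice $\Z_\ell^h$ in the Lie algebra. On each of
the finitely many cosets of $\Gamma_0$, our function is then given by a power
series converging on $\Z_\ell^h$. Such a series is either constant or has all
its fibres of measure zero.
\end{proof}

\section{Recurrence of error terms}
\label{S:recurrence}

\noindent
Let $\phi\colon G\to\C$ be a locally constant class function. It is a finite
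linear combination $\phi=\sum_\chi c_\chi\chi$ of irreducible Artin
characters, and we define
$$
D_\phi(s)=-\sum_\chi c_\chi\frac{L'(s,\chi)}{L(s,\chi)}
=\sum_{m=2}^\infty\Lambda_\phi(m)m^{-s}.
$$
The coefficients are supported on the prime powers. The value
$\Lambda_\phi(p^j)$ is $\log p$ times the average of $\phi$ over the coset of
$\Frob_p^j$ modulo inertia. We thus have
$|\Lambda_\phi(p^j)|\le\max|\phi|\cdot\log p$ in all cases, and
$\Lambda_\phi(p)=\phi(\Frob_p)\log p$ if $\phi$ is unramified at $p$. The
function $D_\phi$ is meromorphic on $\C$, with simple poles.

By a \emph{test function} we mean a smooth function $w\colon\R\to\R$ with
compact support in $(1,\infty)$. Its Mellin transform
$\widetilde w(s)=\int_0^\infty w(u)u^{s-1}du$ is entire. We will study the
normalized sums
$$
\Psi_{\phi,w}(x)=x^{-1/2}\sum_m\Lambda_\phi(m)\,w(m/x).
$$
They are continuous in $x>0$ and vanish for small $x$. The explicit formula
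states that we have
\begin{equation}
\label{eq:explicit}
\Psi_{\phi,w}(x)=\sum_\rho\res_\rho(D_\phi)\,\widetilde w(\rho)\,x^{\rho-1/2}
\qquad\text{for all }x\ge1,
\end{equation}
with $\rho$ ranging over all poles of $D_\phi$, and that the series converges
absolutely.

Let us recall why \eqref{eq:explicit} needs no unproved hypothesis. By Artin's
induction theorem, $D_\phi$ is a linear combination of logarithmic derivatives
of Hecke $L$-functions of finite order, so it is enough to treat those. For
these one moves the line of integration in
$\frac1{2\pi i}\int_{(2)}D_\phi(s)\widetilde w(s)x^s\,ds$ to the far left,
using the standard bounds for the logarithmic derivative and for the number of
zeros \cite[\S\S5--6]{LO}. No remainder is left: if $w$ is supported in
$[b,\infty)$ with $b>1$, then $\widetilde w(s)x^s$ is
$O(b^{\Re s}(1+|s|)^{-3})$ on $\Re s\le2$ for each $x\ge1$.

We write $\iota\in G$ for a complex conjugation.

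\begin{proposition}
\label{prop:almostperiodic}
Suppose that $\phi(1)=\phi(\iota)=0$, and that $\Psi_{\phi,w}$ is bounded for
every test function $w$. Then all poles of $D_\phi$ have real part $1/2$. For
every $w$ we thus have an absolutely convergent expansion
$$
\Psi_{\phi,w}(x)=\sum_\gamma b_\gamma x^{i\gamma}\qquad(x\ge1)
$$
with real exponents $\gamma$.
\end{proposition}
\begin{proof}
For $\Re s>1$, termwise integration gives
$$
\int_0^\infty\Psi_{\phi,w}(x)\,x^{-s-1/2}\,dx=D_\phi(s)\,\widetilde w(s).
$$
By our hypothesis the integral is holomorphic for $\Re s>1/2$. For any given
$s$, a sufficiently narrow bump function $w$ has $\widetilde w(s)\ne0$. Hence
$D_\phi$ has no poles with $\Re s>1/2$.

Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, and let $f_\chi$ be the conductor of
$\chi$. The completed $L$-function
$$
L^*(s,\chi)=f_\chi^{s/2}\,\Gamma_\R(s)^{(\chi(1)+\chi(\iota))/2}\,
\Gamma_\R(s+1)^{(\chi(1)-\chi(\iota))/2}\,L(s,\chi)
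$$
is meromorphic, and it is a constant multiple of $L^*(1-s,\overline\chi)$
\cite[VII.12]{Neukirch}. It therefore has the same order at $\rho$ and at
$1-\overline\rho$, for every $\rho\in\C$. As
$\sum_\chi c_\chi(\chi(1)\pm\chi(\iota))=\phi(1)\pm\phi(\iota)$ vanishes, the
gamma factors cancel and we find
$$
\res_\rho(D_\phi)=-\sum_\chi c_\chi\ord_\rho L^*(s,\chi)
=\res_{1-\overline\rho}(D_\phi).
$$
So $D_\phi$ has no poles with $\Re s<1/2$ either, and \eqref{eq:explicit} is
the required expansion.
\end{proof}

\noindent
The expansion is exact, and it is valid down to $x=1$. This allows us to bound
sums over small primes by sums over large primes.

\begin{lemma}
\label{lemma:recurrence}
If $F(x)=\sum_\gamma b_\gamma x^{i\gamma}$ is an absolutely convergent series
with real exponents $\gamma$, then $|F(1)|\le\limsup_{x\to\infty}|F(x)|$.
\end{lemma}
\begin{proof}
Given $\varepsilon>0$, choose a finite set of exponents outside of which the
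sum of the $|b_\gamma|$ is less than $\varepsilon$. By Dirichlet's theorem on
simultaneous approximation, there are arbitrarily large $x$ with
$|x^{i\gamma}-1|<\varepsilon$ for all $\gamma$ in this set. For these $x$ we
have $|F(x)-F(1)|\le\varepsilon(2+\sum_\gamma|b_\gamma|)$.
\end{proof}

\section{Rigidity of point counts}
\label{S:rigidity}

\noindent
Suppose now that $\beta\colon P\to Q$ is a rearrangement between the point
counts of $X/K$ and $Y/L$. We take $S$ large enough for \eqref{eq:trace} to
hold for both varieties. By Lemma~\ref{lemma:displacement}, we may assume that
$P$ and $Q$ consist of primes of degree 1 that do not lie over $S$. For a
residue class $U\subset\Z_\ell$, we consider the class function
$$
\phi_U(\sigma)=\nu_X(\sigma;U)-\nu_Y(\sigma;U).
$$
Its values are integers of absolute value at most $[K:\Q]+[L:\Q]$.

\begin{lemma}
\label{lemma:estimate}
There is a constant $B$, depending only on $X$, $Y$, $S$ and $\beta$, with the
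following property. Let $U_1,\dots,U_h$ be residue classes, and let
$w_1,\dots,w_h$ be test functions supported in $(1,z)$ that satisfy
$\sum_i|w_i(u)|\le1$ for all $u$. Then we have
$$
\limsup_{x\to\infty}\Bigl|\sum_{i=1}^h\Psi_{\phi_{U_i},w_i}(x)\Bigr|
\le Bz^{1/2}+Bz^{3/2}\sum_{i=1}^h\mu_X(U_i)\max|w_i'|.
$$
\end{lemma}
\begin{proof}
We have to estimate $\sum_i\sum_m\Lambda_{\phi_{U_i}}(m)w_i(m/x)$, in which
only integers $m\le xz$ occur. All implied constants below depend only on $X$,
$Y$, $S$ and $\beta$.

As we have $\sum_i|w_i|\le1$, the proper prime powers and the primes in $S$
contribute $O(\sqrt{xz})$. By \eqref{eq:trace}, the other primes contribute
$$
\sum_i\Bigl(\sum_{N_X(\p)\in U_i}w_i(|\p|/x)\log|\p|
-\sum_{N_Y(\q)\in U_i}w_i(|\q|/x)\log|\q|\Bigr),
$$
with $\p$ and $\q$ ranging over the primes of degree 1 of $K$ and $L$ that do
not lie over~$S$. The primes outside $P$ and $Q$ form sparse sets, so they
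contribute $O(\sqrt{xz})$ as well.

We pair the remaining primes by $\beta$. A pair $(\p,\beta(\p))$ with norms
$(p,q)$ has $N_X(\p)=N_Y(\beta(\p))$, so for each $i$ it occurs in both inner
sums or in neither. If it occurs, it contributes
$$
w_i(q/x)\log(p/q)+\bigl(w_i(p/x)-w_i(q/x)\bigr)\log p .
$$
By \eqref{eq:displacement} we have $\log(p/q)=O(q^{-1/2})$, so the first
terms, summed over all $i$ and all pairs, give $O(\sqrt{xz})$. The second term
vanishes unless $\min(p,q)\le xz$. In that case we have $|p-q|\le C\sqrt{xz}$,
and $p\le2xz$ if $x$ is large. The second term is then at most
$C\sqrt{z/x}\,\max|w_i'|\log p$ in absolute value. By \eqref{eq:cheb}, these
bounds add up for fixed $i$ to at most
$$
C\sqrt{z/x}\,\max|w_i'|\cdot(\mu_X(U_i)+o(1))\,2xz .
$$
We now divide by $\sqrt x$ and let $x$ tend to infinity.
\end{proof}

\begin{proposition}
\label{prop:rigid}
If the point counts of $X/K$ are a rearrangement of those of $Y/L$, then we
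have $\nu_X(\sigma)=\nu_Y(\sigma)$ for all $\sigma\in G$.
\end{proposition}
\begin{proof}
Let $\mathcal R$ be the set of primes $r\notin S$ with
$\nu_X(\Frob_r)\ne\nu_Y(\Frob_r)$. We first show that $\mathcal R$ has density
zero.

Let $\Sigma\subset\Z_\ell$ be the finite set that consists of the exceptions
in Lemma~\ref{lemma:atoms} and of the entries of $\nu_X(1)$, $\nu_Y(1)$,
$\nu_X(\iota)$ and $\nu_Y(\iota)$. For each $r\in\mathcal R$ we pick an
integer $a_r$ that has different multiplicities in $\nu_X(\Frob_r)$ and
$\nu_Y(\Frob_r)$, and we let $\epsilon_r=\pm1$ be the sign of the first
multiplicity minus the second. By \eqref{eq:LW}, the integer $a_r$ tends to
infinity with $r$. Removing finitely many primes from $\mathcal R$, we may
assume that $a_r\notin\Sigma$ for all $r\in\mathcal R$. We also pick a test
function $w_r$ supported in $(r-\frac12,r+\frac12)$ with $|w_r|\le1$ and
$w_r(r)=\epsilon_r$. These functions have disjoint supports.

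Fix $y\ge2$. For $k\ge1$ we put $U_r=a_r+\ell^k\Z_\ell$ and
$$
F_k(x)=\sum_{r\in\mathcal R,\ r\le y}\Psi_{\phi_{U_r},w_r}(x).
$$
Take $k$ so large that for all $r$ in this sum, $U_r$ is disjoint from
$\Sigma$ and contains no entry of $\nu_X(\Frob_r)$ or $\nu_Y(\Frob_r)$ other
than $a_r$. As $r$ is the only integer in the support of~$w_r$, we then have
$$
F_k(1)=\sum_{r\in\mathcal R,\ r\le y}\epsilon_r\,\phi_{U_r}(\Frob_r)\log r
\ \ge\sum_{r\in\mathcal R,\ r\le y}\log r .
$$
Each $\phi_{U_r}$ vanishes at $1$ and $\iota$, and $\Psi_{\phi_{U_r},w}$ is
bounded for every test function $w$ by the case $h=1$ of
Lemma~\ref{lemma:estimate}. Proposition~\ref{prop:almostperiodic} shows that
Lemma~\ref{lemma:recurrence} applies to~$F_k$. Combining it with
Lemma~\ref{lemma:estimate} for $z=2y$, we obtain
$$
\sum_{r\in\mathcal R,\ r\le y}\log r\ \le\ B(2y)^{1/2}
+B(2y)^{3/2}\sum_{r\in\mathcal R,\ r\le y}
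\mu_X(a_r+\ell^k\Z_\ell)\max|w_r'| .
$$
The functions $w_r$ do not depend on $k$, so the last sum tends to 0 for
$k\to\infty$ by Lemma~\ref{lemma:atoms}. The left hand side is therefore at
most $B\sqrt{2y}$. This holds for every~$y$, so $\mathcal R$ has density zero.

If we had $\nu_X(\sigma)\ne\nu_Y(\sigma)$ for some $\sigma\in G$, there would
be a residue class $U$ with $\phi_U(\sigma)\ne0$. By the Chebotarev density
theorem, $\phi_U(\Frob_r)$ would be non-zero for a set of primes $r$ of
positive density, contrary to what we just proved.
\end{proof}

\medskip\noindent
\emph{Proof of Theorem \ref{thm:varieties}.}
If (a) holds, then Proposition \ref{prop:rigid} for $\sigma=\Frob_p^f$
gives~(b), in view of \eqref{eq:trace}. If (b) holds, then the case $q=p$
matches the primes of degree 1 of $K$ and $L$ over each large prime $p$. The
primes that are left over form sparse sets, so we get (a).
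\qed

\medskip\noindent
\emph{Proof of Theorem \ref{thm:abelian}.}
The dimensions agree by Lemma \ref{lemma:displacement}. Counting the entries
in Proposition~\ref{prop:rigid}, we see that the actions of $G$ on the
embeddings of $K$ and of $L$ have the same permutation character. This gives
$\zeta_K=\zeta_L$.

For large $p$, view the disjoint union of the reductions of $A$ at the primes
over $p$ as a smooth projective scheme over $\F_p$, and do the same for $B$.
By Theorem~\ref{thm:varieties}, the two schemes have the same number of points
over every finite extension of $\F_p$, and hence the same zeta function
$Z(T)$. By Weil's theorem, the zeros of $Z(T)$ on the circle $|T|=p^{-1/2}$
are the inverses of the eigenvalues of Frobenius on $H^1$. For the first
scheme this cohomology group is $\bigoplus_\tau H^1(\tau A,\Q_\ell)$, which is
the $H^1$ of $\Res_{K/\Q}A$. The two Weil restrictions therefore have the same
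characteristic polynomial of Frobenius at all large $p$, and they are
isogenous by \cite{Faltings}.
\qed

\begin{remark}
Theorem \ref{thm:varieties} has a one-sided version. Let $X$ and $Y$ be
varieties over $\Q$ of the same dimension, and write $m_X(a)$ for the number
of primes $p$ with $N_X(p)=a$. Suppose that $m_X(a)\le m_Y(a)$ for all large
$a$. Then there is an injection $\beta$, defined on all large primes, with
$N_X(p)=N_Y(\beta(p))$. By \eqref{eq:LW}, its image contains at least
$\pi(x-O(\sqrt x))-O(1)$ primes up to $x$. The Brun--Titchmarsh inequality
shows that its complement is sparse, so $\beta$ is a rearrangement. In
particular, for non-isogenous elliptic curves $E$ and $E'$ over $\Q$, the
difference $m_E(a)-m_{E'}(a)$ changes sign infinitely often.
\end{remark}

\section{Recovering the elliptic curve}
\label{S:curves}

\noindent
To obtain Theorem \ref{thm:curves} from Theorem \ref{thm:abelian}, we have to
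find the field $K$ among the fields with the same zeta function, and the curve
$E$ within its isogeny class. For the field, the orders of the point groups
are enough.

\begin{proposition}
\label{prop:field}
In the situation of Theorem \ref{thm:abelian}, suppose that the conjugates
$\tau A$ are simple and pairwise non-isogenous over $\Qbar$. Then there is an
isomorphism $K\to L$ under which $A$ becomes $L$-isogenous to $B$.
\end{proposition}
\begin{proof}
Over $\Qbar$, the isogeny between the Weil restrictions is a $G$-equivariant
isogeny $f\colon\prod_\tau\tau A\to\prod_{\tau'}\tau'B$. Both products have
the same number of factors, all of the same dimension. By the uniqueness of
the decomposition into simple factors up to isogeny, there is for each $\tau$
exactly one $\tau'$ for which $\tau A$ and $\tau'B$ are isogenous, and $f$
maps $\tau A$ onto $\tau'B$. The bijection $\tau\mapsto\tau'$ is
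$G$-equivariant because it is unique. This gives $G_\tau=G_{\tau'}$, so we
have $\tau K=\tau'L$, and the isogeny $\tau A\to\tau'B$ induced by $f$ is
defined over this field.
\end{proof}

\noindent
The structure of the point groups enters through the division fields
$K(E[e])$.

\begin{lemma}
\label{lemma:divfields}
Suppose that the point groups of $E/K$ are a rearrangement of those of
$E'/K'$. Then for every $e\ge1$, the point counts of $E$ over $Z=K(E[e])$ are
a rearrangement of the point counts of $E'$ over $Z'=K'(E'[e])$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:displacement}, we may assume that the given rearrangement
$\beta$ only involves good primes of degree 1 that do not divide $e$. Such a
prime $\p$ of $K$ is unramified in $Z$, and it splits completely if and only
if $\Ebar(k_\p)$ has a subgroup isomorphic to $(\Z/e\Z)^2$. So $\beta$ matches
the primes that split completely in $Z$ with those that split completely in
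$Z'$. By \eqref{eq:displacement} these two sets have the same natural density,
which yields $[Z:K]=[Z':K']$.

We can therefore lift $\beta$ to a bijection between the primes of $Z$ and
$Z'$ that lie over these split primes, and the lift preserves point counts.
The primes of $Z$ and $Z'$ that it misses have degree greater than 1 or lie
over a sparse set, so they form sparse sets.
\end{proof}

\begin{proposition}
\label{prop:j}
If the point groups of $E/K$ are a rearrangement of those of $E'/K'$, then
$j(E)$ and $j(E')$ have the same minimal polynomial over $\Q$.
\end{proposition}
\begin{proof}
We view $K$ as a subfield of $\Qbar$. Let $E_1,\dots,E_n$ be the conjugates of
$E'$, and let $I$ be the set of indices $i$ for which $E_i$ is isogenous to
$E$ over $\Qbar$. For $i\in I$ we choose an isogeny $\psi_i\colon E\to E_i$
with cyclic kernel $C_i$. Let $M$ be a number field that contains $K$ and all
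conjugates of $K'$, and over which the $\psi_i$ and all endomorphisms of $E$
are defined. Enlarging $M$, we may assume that the image of
$G_M=\Gal(\Qbar/M)$ acting on the $\ell$-adic Tate module of
$E\times E_1\times\dots\times E_n$ has connected Zariski closure.

We next define a ring $R$ acting on the torsion of $E$, and an element
$\xi\in R$. If $E$ has no CM, we take for $R\cong\mathrm{M}_2(\Zhat)$ the full
endomorphism ring of the torsion group, and for $\xi$ an element whose
characteristic polynomial is irreducible modulo every prime. If $E$ has CM, we
write $\End(E_\Qbar)=\Z[\xi]$ and take $R=\Z[\xi]\otimes\Zhat$. In both cases
the image of $G_M$ is an open subgroup of $R^*$ \cite[\S\S4.4--4.5]{Serre72}.
Choose an integer $e$, divisible by the orders of all $C_i$, for which this
image contains every unit congruent to $1$ modulo~$e$. As $1+e\xi$ is
invertible in $R/e^2R$ and $R^*$ surjects onto $(R/e^2R)^*$, the set
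$$
W=\{\sigma\in G_M:\ \sigma\text{ acts on }E[e^2]\text{ as }1+e\xi\}
$$
is open and non-empty.

For $i\notin I$, consider the closed set of elements of $G_M$ that have the
same trace on the $\ell$-adic Tate modules of $E$ and $E_i$. It has empty
interior. Indeed, every coset of an open subgroup is Zariski dense in the
image of $G_M$, so otherwise the traces would agree on all of $G_M$, and $E_i$
would be isogenous to $E$ by \cite{Faltings}. We can thus pick $\sigma\in W$
outside all of these closed sets.

This element $\sigma$ is the identity on $Z=K(E[e])$. By
Lemma~\ref{lemma:divfields} and Proposition~\ref{prop:rigid}, it fixes an
embedding $\tau'\colon Z'\to\Qbar$ for which $1-\sigma$ has the same
determinant on the Tate modules of $E$ and of $\tau'E'=E_i$. On both modules
the determinant of $\sigma$ is given by the cyclotomic character, so the
traces of $\sigma$ agree, and we have $i\in I$. As $\sigma$ fixes $\tau'$, it
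acts trivially on $E_i[e]$.

Let $T$ be a point of $C_i\subset E[e]$, and write $T=eT_1$ with
$T_1\in E[e^2]$. Then $\psi_i(T_1)$ lies in $E_i[e]$, so it is fixed by
$\sigma$. It follows that the point
$$
\sigma T_1-T_1=e\xi T_1=\xi T
$$
lies in $C_i$. We conclude that $C_i$ is stable under $\xi$.

If $E$ has no CM, then no subgroup of prime order is stable under $\xi$. The
cyclic group $C_i$ is then trivial, and we have $j(E)=j(E_i)$. If $E$ has CM,
then $\xi$ induces an endomorphism of $E_i=E/C_i$, so $E'$ has CM by an order
containing that of $E$. Interchanging $E$ and $E'$, we see that the two orders
are the same. Both $j$-invariants are then roots of the class polynomial of
this order, which is irreducible over $\Q$.
\end{proof}

\medskip\noindent
\emph{Proof of Theorem \ref{thm:curves}.}
The first part follows from Theorem \ref{thm:abelian} and
Proposition~\ref{prop:j}. Suppose that $E$ is asymmetric. By
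Proposition~\ref{prop:field}, we may identify $K'$ with $K$ in such a way that
there is a $K$-isogeny $\psi\colon E\to E'$. By Proposition~\ref{prop:j}, the
curve $E'$ is $\Qbar$-isomorphic to a conjugate of $E$. This conjugate is
isogenous to $E$, so it is $E$ itself. As $E$ has no CM, we can write
$\psi=m\psi_0$ for an integer $m\ne0$ and a $\Qbar$-isomorphism
$\psi_0\colon E\to E'$. The group of homomorphisms from $E$ to $E'$ is
torsion-free, so $\psi_0$ is Galois invariant along with $\psi$, and therefore
defined over~$K$.
\qed

\medskip\noindent
We can now state the counterpart of \eqref{eq:universal}. As in \cite{AS}, we
count the elliptic curves $y^2=x^3+ax+b$ with $(a,b)\in\Ocal_K^2$ in balls of
growing radius for a norm on $\R\otimes\Ocal_K^2$, and `almost all' refers to
a proportion that tends to 1.

\begin{theorem}
\label{thm:almostall}
Let $K$ be a number field. Almost all elliptic curves $E/K$ are asymmetric,
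and almost all have the following property: if $E'$ is an elliptic curve over
any number field $K'$ whose point counts are a rearrangement of those of $E$,
then there is an isomorphism $K\to K'$ under which $E$ becomes $K'$-isomorphic
to~$E'$.
\end{theorem}
\begin{proof}
Put $n=[K:\Q]$, let $p\ge5$ be a prime that splits completely in $K$, and fix
a prime $\p\mid p$. Consider the condition on $(a,b)$ that $\p$ is the only
prime over $p$ dividing $4a^3+27b^2$, and that $\p$ does not divide $a$. It
implies that $j(E)$ is non-integral at $\p$ and integral at the other primes
over $p$. In particular, $E$ has no CM. Given embeddings $\tau_1\ne\tau_2$ of
$K$, we can embed $\Qbar$ in $\Qbar_p$ in such a way that $\tau_1$ induces
$\p$. Then $\tau_2$ induces a different prime, so $\tau_2E$ has potentially
good reduction and $\tau_1E$ does not. These curves are not isogenous, and $E$
is asymmetric.

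The equation $4a^3+27b^2=0$ has $p$ solutions in $\F_p^2$, of which $p-1$ have
$a\ne0$. Our condition therefore holds for a fraction $(1-1/p)^n/p$ of the
residue classes of $(a,b)$ modulo $p$. The conditions for different $p$ are
independent by the Chinese remainder theorem, and the sum of the fractions
diverges. So almost all $E$ satisfy at least one of them, and are asymmetric.

By the theorems of Jones \cite{Jones} and Zywina \cite{Zywina}, in the form
recalled in \cite[Section~4]{AS}, the image of Galois in $\GL_2(\Zhat)$
contains the commutator subgroup for almost all $E$. The commutator subgroup
of $\GL_2(\F_p)$ fixes no line, for any prime~$p$. Such a curve thus has no
$K$-rational subgroup of prime order, and every curve $K$-isogenous to it is
$K$-isomorphic to it. It remains to apply Proposition~\ref{prop:field}.
\end{proof}

\section{Non-isomorphic curves with the same point groups}
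\label{S:exceptions}

\noindent
There are two easy ways in which the second part of Theorem \ref{thm:curves}
can fail for curves that are not asymmetric. First, let $K$ and $K'$ be
non-isomorphic fields with the same zeta function \cite{Perlis}. They have the
same residue degrees over every prime, so an elliptic curve over $\Q$ has the
same point groups over $K$ and over $K'$. Second, a curve with CM may be
isogenous to its own twist. To use this, we need the following observation.

\begin{lemma}
\label{lemma:three}
Two elliptic curves over $\F_p$ with $p\equiv2\bmod3$ that are linked by an
$\F_p$-isogeny of degree $3$ have isomorphic point groups.
\end{lemma}
\begin{proof}
The groups have the same order, and the isogeny identifies their parts prime
to 3. Their 3-parts are cyclic by the Weil pairing, as $\F_p$ contains no
primitive cube root of unity.
\end{proof}

\noindent
The curves $y^2=x^3+1$ and $y^2=x^3-27$ are not isomorphic over $\Q$, but they
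are 3-isogenous over $\Q$ and isomorphic over $\Q(\sqrt{-3})$. By
Lemma~\ref{lemma:three}, they have isomorphic point groups at all $p>3$.

One might hope that nothing else can go wrong, so that every non-CM curve with
$K=\Q(j(E))$ is determined by its point groups. The classical $\Q$-curves of
degree 3 (cf.~\cite{Hasegawa}) show that this is false.

\begin{theorem}
\label{thm:family}
Let $K\ne\Q(\sqrt{-3})$ be a quadratic field. For $t\in K\setminus\Q$ of
trace~$1$, let $E_t'$ be the quadratic twist by $-3$ of
$$
E_t:\quad y^2+3xy+ty=x^3 .
$$
Then the point groups of $E_t/K$ are a rearrangement of those of $E_t'/K$. For
all but finitely many such $t$, the curve $E_t$ has no CM, its $j$-invariant
generates $K$, and no automorphism of $K$ makes $E_t$ isomorphic to $E_t'$
over $K$.
\end{theorem}
\begin{proof}
The curve $E_t$ has discriminant $27t^3(1-t)$ and invariants
$$
c_4(t)=9(9-8t),\qquad c_6(t)=-27(27-36t+8t^2).
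$$
By V\'elu's formulas \cite{Velu}, its quotient by the point $(0,0)$ of order 3
has invariants
$$
81(1+8t)=(-3)^2c_4(1-t),\qquad -729(1-20t-8t^2)=(-3)^3c_6(1-t).
$$
So $E_t$ is 3-isogenous over $K$ to $E_{1-t}'$, which is the Galois conjugate
of $E_t'$.

We ignore the finitely many primes over rational primes that divide 6, ramify
in $K$, or lie under a bad prime of $E_t$. If $-3$ is a square in $k_\p$, then
$E_t$ and $E_t'$ have isomorphic reductions at $\p$, and we put
$\beta(\p)=\p$. If not, we have $k_\p=\F_p$ with $p\equiv2\bmod3$, and we take
for $\beta(\p)$ the conjugate of $\p$. The reduction of $E_t'$ at $\beta(\p)$
is the reduction of $E_{1-t}'$ at $\p$, so it has the same point group as the
reduction of $E_t$ at $\p$ by Lemma~\ref{lemma:three}. The involution $\beta$
is the required rearrangement.

As $j(E_t)$ is a non-constant rational function of $t$ and $K$ contains only
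finitely many CM invariants, $E_t$ has no CM for all but finitely many $t$. For
these $t$ we have $j(E_t)\ne j(E_{1-t})$, as otherwise $E_t$ would have an
endomorphism of degree~3. This shows that $j(E_t)$ generates $K$, and that
$E_t'$ is not isomorphic to the conjugate of $E_t$. It is not $K$-isomorphic
to $E_t$ itself because $-3$ is not a square in $K$.
\end{proof}

\begin{remark}
We do not expect the notion of rearrangement in our theorems to be the weakest
possible one. It is natural to guess that the sparse sets can be replaced by
arbitrary sets of density zero, as in Serre's theorem for labelled point
counts, and that for elliptic curves over $\Q$ the \emph{set} of orders,
without multiplicities, determines the isogeny class. We cannot prove either
statement. The signal that the zeros of Artin $L$-functions carry from the
small primes to the primes near $x$ has the size of $\sqrt x/\log x$ primes,
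and our argument breaks down once the exceptions are allowed to be of a larger
order of magnitude.
\end{remark}

\end{document}
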